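\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator*{\Prob}{\mathbb{P}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\stay}{stay}
\newcommand{\Ten}{\mathsf{Ten}}
\newcommand{\Av}{\mathsf{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Small-Set Expansion in Shortcode Graphs of Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
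\maketitle

\begin{abstract}
The degree $d$ shortcode graph joins two order $d$ tensors over $\F_2$ when they differ by a rank one tensor. For $d=2$, Barak, Kothari and Steurer showed that a description of its non-expanding sets implies the soundness of the consistency test behind the 2-to-2 games theorem, and Khot, Minzer and Safra proved that description. Barak, Kothari and Steurer also proposed tests of degree $d\geq 3$, whose unique versions have higher completeness, and left their analysis open.

We characterize the non-expanding sets, and prove that the tests are sound, for every $d$. If a random step stays inside a set with probability $\eta$, then the set has density $\delta(d,\eta)>0$ among the tensors with $O_d(\log(2/\eta))$ prescribed contractions. The number of contractions is optimal up to a constant factor. The result follows from a stronger one: after deleting an arbitrarily small fraction of its edges, every set splits into disjoint pieces, each of constant density in an affine subspace. The proof uses neither hypercontractivity nor the known case $d=2$. It gives no explicit bound on $\delta$.
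\end{abstract}

\section{Introduction}

Khot's Unique Games and $d$-to-$1$ conjectures~\cite{Khot} assert that two-variable constraint satisfaction problems are hard to approximate even when a value for one variable leaves very few choices for the other. Dinur, Khot, Kindler, Minzer and Safra~\cite{DKKMS}, following~\cite{KMS17}, reduced the 2-to-2 conjecture with imperfect completeness to the soundness of an agreement test on the Grassmann graph. Barak, Kothari and Steurer~\cite{BKS} derived this soundness from their \emph{Inverse Shortcode Hypothesis}, which describes the non-expanding sets of the Cayley graph on matrices generated by the rank one matrices. Khot, Minzer and Safra~\cite{KMS} proved the hypothesis.

The matrix theorem has since been sharpened and widely applied. Ellis, Kindler and Lifshitz~\cite{EKL} gave a shorter proof with essentially tight parameters, and Evra, Kindler and Lifshitz~\cite{EvKL} extended the underlying inequality to higher moments. The theorem is the main analytic tool in the proof of the 4-to-1 conjecture with perfect completeness by Fei, Minzer and Wang~\cite{FMW}. It is also used in the recently announced proof of the Unique Games Conjecture~\cite{OAI}; see the account in~\cite{Xie}.

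Matrices are the first member of a family. In~\cite[Section 1.6]{BKS}, matrices are replaced by tensors of order $d$, which raises the completeness of the unique test from $1/2$ to $1-2^{1-d}$, and it is suggested that the non-expanding sets of these graphs should also have a characterization. The spectrum of these graphs is studied in~\cite{BF}. To our knowledge, no inverse theorem or soundness theorem was known for any $d\geq3$.

\subsection{Our Results}

We extend the expansion theorem, and the soundness theorem of~\cite{BKS}, from degree 2 to every degree.

\begin{itemize}
\item Every non-expanding set in the degree $d$ shortcode graph is dense in a set obtained by fixing a few contractions of the tensor.
\item The degree $d$ shortcode test is sound at every constant acceptance probability, in both its 2-to-2 and its unique form.
\item Almost all edges inside any set lie in disjoint pieces that are dense in affine subspaces. This holds in every Cayley graph over $\F_2$ generated by the values of a multilinear map.
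\end{itemize}

\subsection{Shortcode Graphs and Consistency Tests}

Let $V_1,\dots,V_d$ be finite vector spaces over $\F_2$, and put
\[
P=V_1\times\dots\times V_d,\qquad \Ten=V_1\otimes\dots\otimes V_d .
\]
A step of the \emph{degree $d$ shortcode graph} moves from $T\in\Ten$ to $T+p_1\otimes\dots\otimes p_d$, where $p\in P$ is uniform. The name comes from~\cite{BGH}.

For nonempty $J\subseteq[d]$ and a multilinear form $\alpha$ on $\prod_{j\in J}V_j$, the \emph{contraction} $T\mapsto\alpha\cdot T$ is the linear map determined by
\[
\alpha\cdot(p_1\otimes\dots\otimes p_d)=\alpha(p_J)\bigotimes_{j\notin J}p_j .
\]
We call $J$ the \emph{type} of $\alpha$. The tests are as follows.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\begin{center}\textbf{Degree $d$ Shortcode Consistency Tests}\end{center}
\begin{description}
\item[Given:] a table $F:\Ten\to V_1$.
\item[Operation:]\mbox{}
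\begin{enumerate}
\item Draw $T\in\Ten$ and $p\in P$ uniformly, and let $T'=T+p_1\otimes\dots\otimes p_d$.
\item The \emph{2-to-2 test} accepts if $F(T')+F(T)\in\{0,p_1\}$.
\item The \emph{unique test} accepts if $F(T')=F(T)$.
\end{enumerate}
\end{description}
\end{minipage}}
\end{center}

\begin{fact}[Completeness]
Let $F(T)=\beta\cdot T+u$, where $\beta$ has type $\{2,\dots,d\}$ and $u\in V_1$. Then $F$ always passes the 2-to-2 test. If $\beta$ is a product of linear forms, then $F$ passes the unique test with probability at least $1-2^{1-d}$.
\end{fact}

Both claims follow from $F(T')+F(T)=\beta(p_2,\dots,p_d)\,p_1$.

\subsection{Soundness vs Small-Set Expansion in Higher Degree}

We work with an arbitrary multilinear map $\pi:P\to G$ into a finite $\F_2$-vector space. For nonempty $S\subseteq G$, put
\[
\stay(S)=\Prob_{T\in S,\ p\in P}[\,T+\pi(p)\in S\,].
\]
This is one minus the expansion of $S$. For subsets of $\Ten$ we always take $\pi(p)=p_1\otimes\dots\otimes p_d$. The \emph{density} of $S$ in $R$ is $|S\cap R|/|R|$.

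A table that is constant on each of many non-expanding sets passes the unique test with constant probability. A soundness theorem must therefore account for all such sets. The basic examples are the following.

\begin{definition}[Nice Sets]
A nonempty set $R\subseteq\Ten$ is \emph{$r$-nice} if it is defined by at most $r$ equations $\alpha_i\cdot T=t_i$, where the type of each $\alpha_i$ is a nonempty proper subset of $[d]$.
\end{definition}

For $d=2$ the equations are $Mq=t$ and $q^{\top}M=t$, and these are the nice sets of~\cite{BKS}. An $r$-nice set has $\stay(R)\geq2^{-r}$. Indeed, if we choose $p_1,\dots,p_d$ in order, then each requirement $\alpha_i(p_{J_i})=0$ is one linear condition on $p_{\max J_i}$.

For $d=2$, the best known result is that $\stay(S)\geq\eta$ forces density $2^{-O(\log^2(2/\eta))}$ in an $O(\log(2/\eta))$-nice set~\cite{EKL}.

\subsection{Main Theorems}

The first theorem is the Inverse Shortcode Hypothesis in every degree. None of our constants depends on the dimensions of the spaces.

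\begin{theorem}[Inverse Theorem]\label{thm:inverse}
For every $d\geq2$ there is $C_d$, and for every $\eta\in(0,1]$ there is $\delta=\delta(d,\eta)>0$, with the following property. Every $S\subseteq\Ten$ with $\stay(S)\geq\eta$ has density at least $\delta$ in some $r$-nice set with $r\leq C_d\log_2(2/\eta)$.
\end{theorem}

Section~\ref{sec:tight} shows that the bound on $r$ is optimal up to the constant. It also shows that contractions with vectors and with forms of order $d-1$, which are all that occur for $d\leq3$, do not suffice for $d=4$.

The second theorem is the soundness of the tests.

\begin{theorem}[Soundness]\label{thm:sound}
For every $d\geq2$ and $\eta\in(0,1]$ there is $\delta>0$ with the following property. If $F$ passes either degree $d$ test with probability at least $\eta$, then there are an $r$-nice set $R$ with $r\leq C_d\log_2(4/\eta)$, a form $\beta$ of type $\{2,\dots,d\}$, and $u\in V_1$ such that
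\[
\Prob_{T\in R}[\,F(T)=\beta\cdot T+u\,]\geq\delta .
\]
\end{theorem}

Both follow from the third theorem, which applies to every set.

\begin{theorem}[Decomposition]\label{thm:decomp}
For every $d\geq1$ and $\gamma>0$ there is $\delta>0$ with the following property. Let $\pi:P\to G$ be multilinear and let $S\subseteq G$ be nonempty. There are pairwise disjoint sets $S_i\subseteq S$ and affine subspaces $R_i\supseteq S_i$ such that $|S_i|\geq\delta|R_i|$ for all $i$, and
\[
\Prob_{T\in S,\ p\in P}\big[\,T+\pi(p)\in S\text{ and no $S_i$ contains both $T$ and $T+\pi(p)$}\,\big]\leq\gamma .
\]
\end{theorem}

In particular, an affine subspace accounts for the non-expansion of $S$ with arbitrarily small loss.

\begin{corollary}\label{cor:affine}
In the setting of Theorem~\ref{thm:decomp}, $S$ has density at least $\delta$ in an affine subspace $R$ with $\stay(R)\geq\stay(S)-\gamma$.
\end{corollary}

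The closest earlier statements that we know of are the edge-covering theorems of Bafna and Minzer~\cite{BM} for the Johnson and Grassmann graphs, which are deduced from global hypercontractivity.

\subsection{Discussion}

The proofs for $d=2$ bound the fourth moment of functions whose Fourier support consists of low rank matrices. They use the fact that such a matrix has a canonical row space and column space. A tensor of low partition rank has no comparably unique decomposition, and our proof takes a different route.

For $T\in S$, record the points $p\in P$ for which $S$ is dense in each of the $d$ subspaces $p_1\otimes\dots\otimes V_j\otimes\dots\otimes p_d$, translated to pass through $T$. Call this set $D(T)$. Simple counting shows that $D(T)$ is almost closed under addition in each coordinate, and that it barely changes along an edge of $S$. The first property makes it close to a Reed--Muller codeword. The second then shows that the endpoints of almost every edge have the \emph{same} codeword. So we can partition $S$ by codewords and lose almost no edges.

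It remains to show that the part with codeword $U$ is dense in cosets of the span of the tensors indexed by $U$. By induction on $d$, it is dense along the sum of boundedly many slices. A character with a large eigenvalue is usually determined by its values on those slices. One application of Cauchy--Schwarz then gives density along the whole span.

Several ingredients come from earlier work. The passage from expansion to soundness is the argument of~\cite{BKS}. Recovering a character from its slices adapts the lemma of Bogdanov and Viola~\cite{BV} on biased polynomials. Lemma~\ref{lem:corr} is the argument Lovett~\cite{Lovett} used for the subadditivity of analytic rank. The term ``transverse'' comes from work on the bilinear Bogolyubov theorem~\cite{BL}. Apart from standard facts about ultraproducts, we quote two results: Reed--Muller testing (Fact~\ref{fact:test}), and the comparison of partition rank with analytic rank (Fact~\ref{fact:rank}). The latter is not used for Theorem~\ref{thm:decomp}.

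Our use of an ultraproduct leaves $\delta$ inexplicit, so for $d=2$ the density bound of~\cite{EKL} remains better than ours. We also claim no new hardness result, since we do not address the obstacles, noted in~\cite{BKS}, to composing the higher degree tests with an outer PCP.

\section{Small-Set Expansion vs Soundness}

In this section we deduce the other results from Theorem~\ref{thm:decomp}.

\subsection{From Affine Subspaces to Nice Sets}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
If $\stay(S)\leq\gamma$, take $R$ to be a point of $S$ (we may assume $\delta\leq1$). Otherwise, Theorem~\ref{thm:decomp} gives $\sum_i|S_i|\stay(S_i)\geq(\stay(S)-\gamma)|S|$. So some $i$ has $\stay(S_i)\geq\stay(S)-\gamma$. If $R_i$ is a coset of $H$, then $\stay(R_i)=\Prob_p[\pi(p)\in H]\geq\stay(S_i)$.
\end{proof}

The \emph{partition rank} of a multilinear form is the least number of terms needed to write it as a sum of products of two multilinear forms in complementary nonempty sets of arguments.

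\begin{fact}[Chen and Ye~{\cite[Theorem 1.1]{CY}}]\label{fact:rank}
For every $k\geq2$ there is $c_k$ such that every $k$-linear form $\Phi$ over $\F_2$ has partition rank at most $c_k\log_2\big(1/\E(-1)^{\Phi}\big)$.
\end{fact}

The earlier bound of Moshkovitz and Zhu~\cite{MZ} can be used instead, at the cost of a factor $\log\log(4/\eta)$ in $r$. The bounds of Janzer~\cite{Janzer} and Mili\'cevi\'c~\cite{Milicevic} give $r$ polynomial in $\log(2/\eta)$.

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Apply Corollary~\ref{cor:affine} with $\gamma=\eta/2$. Then $S$ has density at least $\delta_0=\delta_0(d,\eta)$ in a coset $R$ of a subspace $H$ with $\Prob_p[\pi(p)\in H]\geq\eta/2$.

Let $H^\perp$ be the space of linear functionals vanishing on $H$. The $(d+1)$-linear form $\Phi(p,X)=X(\pi(p))$ on $P\times H^\perp$ satisfies $\E(-1)^\Phi=\Prob_p[\pi(p)\in H]\geq\eta/2$. By Fact~\ref{fact:rank},
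\[
X(\pi(p))=\sum_{i=1}^r\alpha_i(p_{J_i})\,\beta_i(p_{[d]\setminus J_i},X),
\qquad r\leq c_{d+1}\log_2(2/\eta),
\]
where $\emptyset\neq J_i\subseteq[d]$. By linearity, $X(T)=\sum_i\beta_i(\,\cdot\,,X)(\alpha_i\cdot T)$ for every tensor $T$. Hence $H'=\{T:\alpha_i\cdot T=0\text{ for all }i\}$ is contained in $H$, and $S$ has density at least $\delta_0$ in some coset of $H'$ inside $R$.

An equation of type $[d]$ is a single linear equation. Dropping all of these enlarges the coset by a factor of at most $2^r$ and leaves an $r$-nice set.
\end{proof}

\subsection{Expansion to Soundness}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
The 2-to-2 test accepts whenever the unique test does, so assume that $F$ passes the 2-to-2 test with probability at least $\eta$. Choose a uniformly random form $\beta$ of type $\{2,\dots,d\}$, and put $F_\beta(T)=F(T)+\beta\cdot T$.

Consider an accepted query, with $F(T')+F(T)=bp_1$ and $b\in\F_2$. If $p_2\otimes\dots\otimes p_d=0$, then $T'=T$. Otherwise $\beta(p_2,\dots,p_d)$ is a uniform bit, and $F_\beta(T')=F_\beta(T)$ when this bit equals $b$. So for some $\beta$, the table $F_\beta$ passes the unique test with probability at least $\eta/2$.

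That probability is a weighted average of $\stay(F_\beta^{-1}(u))$ over $u$. Apply Theorem~\ref{thm:inverse} to a level set for which this quantity is at least $\eta/2$.
\end{proof}

\subsection{The Nice Sets Are Needed}\label{sec:tight}

\begin{lemma}
Let all the spaces $V_j$ have dimension $n$.
\begin{enumerate}
\item For $d\geq2$ and $1\leq k<n$, some $S$ with $\stay(S)\geq2^{-k}$ has density at most $2^{k-n}$ in every $(k-1)$-nice set.
\item For $d=4$ and $n>2r$, some $S$ with $\stay(S)\geq1/2$ has density at most $2^{rn-(n-r)^2}$ in every $r$-nice set whose types all have size $1$ or $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part, take independent linear forms $a_1,\dots,a_k$ on $V_1$, and let $S=\{T:a_i\cdot T=0\text{ for all }i\}$. Consider a $(k-1)$-nice set, a coset of $H$. Some $p_1$ annihilates its forms of type $\{1\}$ and has $a_i(p_1)=1$ for some $i$. Choose nonzero $p_2,\dots,p_{d-1}$ in turn so that all its forms not involving $V_d$ vanish. Then $p_1\otimes\dots\otimes p_{d-1}\otimes z\in H$ for all $z$ in a subspace of dimension at least $n-k$. The contraction with $a_i$ is injective on these tensors, which gives the bound.

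For the second part, let $S=\{T:\alpha\cdot T=0\}$, where $\alpha$ is a nondegenerate bilinear form of type $\{1,2\}$. The homogeneous equations with types of size $1$ define a space $V_1'\otimes\dots\otimes V_4'$ with $\dim V_j'\geq n-r$. Since $n>2r$, contraction with $\alpha$ maps this space onto $V_3'\otimes V_4'$. The other equations impose at most $rn$ linear conditions. So on the nice set, $\alpha\cdot T$ is uniform on an affine space of dimension at least $(n-r)^2-rn$.
\end{proof}

\section{Densities and Transverse Sets}

The rest of the paper proves Theorem~\ref{thm:decomp}. This section collects the tools.

\subsection{Passing to an Ultraproduct}

Fix a nonprincipal ultrafilter on $\mathbb N$. A set, subspace or function is \emph{internal} if it is an ultraproduct of finite ones. Sizes, averages, spans and Fourier expansions of internal objects are formed factor by factor. By \L o\'s's theorem they obey the same identities and inequalities as in the finite case. Constants such as $\eps,\delta,k,s$ are always ordinary real numbers or integers. A nonnegative hyperreal number is \emph{noticeable} if it exceeds some positive real number, and \emph{infinitesimal} otherwise.

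Each nonempty internal set $\Omega$ carries its Loeb measure $\mu$. This is a complete probability measure that assigns to an internal $A\subseteq\Omega$ the standard part of $|A|/|\Omega|$. ``Almost every'' (a.e.) refers to the Loeb measure of the indicated set. We use the following standard facts~\cite{Loeb,Keisler,ES}.

\begin{itemize}
\item Every measurable set differs from an internal set by a null set, and contains internal sets of measure arbitrarily close to its own.
\item The average of a bounded internal function is infinitesimally close to the integral of its standard part. An internal map that sends the uniform distribution to the uniform distribution preserves Loeb measure.
\item (Fubini) If $A\subseteq\Omega\times\Omega'$ is measurable, then a.e.\ section of $A$ is measurable, and $\mu(A)$ is the integral of the measures of the sections.
\item (Saturation) A decreasing sequence of nonempty internal sets has nonempty intersection.
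\end{itemize}

We draw $T$ from the Loeb measure of $S$ itself. So it does not matter that $|S|/|G|$ may be infinitesimal.

\subsection{Density Along a Subspace}

For $S\subseteq G$ and a subspace $H\leq G$, let
\[
\rho^S_H(T)=\frac{|S\cap(T+H)|}{|H|}.
\]
We omit the superscript when it is $S$.

\begin{lemma}\label{lem:count}
Let $S'\subseteq S\subseteq G$, let $H'\leq H$ and $H_1,H_2$ be subspaces, let $h\in G$, and let $\eps,\delta>0$. Each of the following sets has size at most $\eps|S|$:
\begin{enumerate}
\item[(a)] $\{T\in S':\rho^{S'}_H(T)<\eps\rho_H(T)\}$;
\item[(b)] $\{T\in S:\rho_{H'}(T)<\eps\rho_H(T)\}$;
\item[(c)] $\{T\in S:T+h\in S,\ \rho_H(T+h)<\eps\rho_H(T)\}$;
\item[(d)] $\{T\in S:\rho_{H_1}(T)\geq\delta,\ \rho_{H_2}(T)\geq\delta,\ \rho_{H_1+H_2}(T)<\eps\delta^2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (c), the set has at most $\eps|S\cap C|$ points in each coset $C$ of $H$. In (b), it has at most $\eps\sum_{T\in C}\rho_H(T)$ points in each coset $C$ of $H'$, and $\sum_{T\in G}\rho_H(T)=|S|$.

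For (d), take $S'=\{T\in S:\rho_{H_2}(T)\geq\delta\}$. Then
\[
\rho_{H_1+H_2}(T)=\E_{x\in H_1}\rho_{H_2}(T+x)\geq\delta\rho^{S'}_{H_1}(T).
\]
So the set in (d) is contained in the set in (a) for $H=H_1$.
\end{proof}

For internal $S$ and $H$, say that $T$ is \emph{$H$-thick in $S$} if $\rho^S_H(T)$ is noticeable. Say that $S$ is \emph{thick along $H$} if a.e.\ $T\in S$ is $H$-thick in $S$.

The bounds in Lemma~\ref{lem:count} do not depend on the subspaces or on $h$. We may therefore average them over a random parameter and let $\eps\to0$. In (d) we then take a union over $\delta=1/n$. This gives the following.

\begin{corollary}\label{cor:thick}
Let $S'\subseteq S$ be internal, and let $H'\leq H$, $H_1$, $H_2$ and $h$ depend internally on a parameter $\omega\in\Omega$. For a.e.\ $(T,\omega)\in S\times\Omega$:
\begin{enumerate}
\item[(a)] if $T\in S'$ is $H$-thick in $S$, then it is $H$-thick in $S'$;
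\item[(b)] if $T$ is $H$-thick in $S$, then it is $H'$-thick in $S$;
\item[(c)] if $T$ is $H$-thick in $S$ and $T+h\in S$, then $T+h$ is $H$-thick in $S$;
\item[(d)] if $T$ is $H_1$-thick and $H_2$-thick in $S$, then it is $(H_1+H_2)$-thick in $S$.
\end{enumerate}
\end{corollary}

\subsection{Transverse Sets}

For $p\in P$ and $x\in V_j$, let $p^{j\to x}$ be $p$ with its $j$th coordinate replaced by $x$. A \emph{fiber} of $U\subseteq P$ in direction $j$ is a set $\{x\in V_j:p^{j\to x}\in U\}$.

\begin{definition}[Transverse Sets]
A set $U\subseteq P$ is \emph{transverse} if, for every $j$,
\begin{equation}\label{eq:trans}
p\in U\ \text{ and }\ p^{j\to x}\in U\quad\Longrightarrow\quad p^{j\to p_j+x}\in U
\end{equation}
for all $(p,x)\in P\times V_j$. Equivalently, every fiber is empty or a subspace. A Loeb measurable set is \emph{almost transverse} if, for every $j$, \eqref{eq:trans} holds for a.e.\ $(p,x)$. The \emph{degree} of $U$ is the degree of its $\F_2$-valued indicator, viewed as a polynomial on the vector space $P$.
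\end{definition}

We need two facts about polynomials. Write $\Delta_hu(x)=u(x+h)+u(x)$.

\begin{fact}[Reed--Muller Distance]\label{fact:dist}
A nonzero function $\F_2^n\to\F_2$ of degree at most $s$ is nonzero on at least a $2^{-s}$ fraction of its inputs.
\end{fact}

\begin{fact}[Reed--Muller Testing~\cite{AKKLR}, {\cite[Theorem 1]{BKSSZ}}]\label{fact:test}
For every $s$ and $\eps>0$ there is $\eps'>0$ such that the following holds for all $n$. If $u:\F_2^n\to\F_2$ satisfies
$\Prob_{x,h_0,\dots,h_s}[\Delta_{h_0}\cdots\Delta_{h_s}u(x)\neq0]\leq\eps'$,
then $u$ differs from a polynomial of degree at most $s$ on at most an $\eps$ fraction of its inputs.
\end{fact}

Transverse sets are positively correlated.

\begin{lemma}\label{lem:corr}
If $A,B\subseteq P$ are transverse, then $\Prob_p[p\in A\cap B]\geq\Prob_p[p\in A]\,\Prob_p[p\in B]$.
\end{lemma}

\begin{proof}
Start from $\Prob[p\in A,\ q\in B]$ with $p,q$ independent, and replace $q_j$ by $p_j$ for $j=1,\dots,d$ in turn. At step $j$, condition on all variables other than $p_j$ and $q_j$. The two events then say that $p_j\in A'$ and $q_j\in B'$, where each of $A',B'$ is empty or a subspace. The density of $A'\cap B'$ is at least the product of their densities. So no step decreases the probability.
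\end{proof}

The next lemma allows us to round $D(T)$ to a codeword. ``Finite'' means bounded by an ordinary integer.

\begin{lemma}[Rounding]\label{lem:round}
Every almost transverse set $D\subseteq P$ agrees a.e.\ with an internal transverse set of finite degree.
\end{lemma}

\begin{proof}
Changing $D$ on a null set, we may assume that it is internal. We induct on $d$.

\medskip\noindent\emph{The case $d=1$.}
If $D$ is null, take the empty set. Otherwise let $\kappa=\mu(D)$ and $\varphi(x)=\mu(D\cap(D+x))$. The set $K=\{x:\varphi(x)=\kappa\}$ consists of the translations that preserve $D$ up to a null set, so it is a subgroup. By Fubini, it contains a.e.\ point of $D$.

If $\varphi(x)>0$, then some $y$ has both $y\in K$ and $y+x\in K$, and so $x\in K$. Thus $\varphi$ takes only the values $0$ and $\kappa$. It follows that $K=\{x:|D\cap(D+x)|\geq\kappa|V_1|/2\}$ is internal. Since $\int\varphi=\kappa^2$, we have $\mu(K)=\kappa$. So $D$ agrees a.e.\ with the subspace $K$. Its codimension is finite and equals its degree.

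\medskip\noindent\emph{The fibers have bounded codimension.}
Now let $d\geq2$. For $w\in P'=V_1\times\dots\times V_{d-1}$, let $D_w\subseteq V_d$ be the fiber over $w$, and put $\sigma(w)=\mu(D_w)$. By Fubini and the case $d=1$, a.e.\ fiber is null or agrees a.e.\ with a subspace. Also, for $i<d$ and a.e.\ $(w,x)\in P'\times V_i$, the fiber over $w^{i\to w_i+x}$ contains $D_w\cap D_{w^{i\to x}}$ up to a null set. Therefore
\begin{equation}\label{eq:sigma}
\sigma(w^{i\to w_i+x})\geq\sigma(w)\,\sigma(w^{i\to x})\qquad\text{for a.e.\ }(w,x).
\end{equation}
In particular, $\{\sigma>0\}$ is almost transverse. By induction it agrees a.e.\ with an internal transverse set $U'\subseteq P'$ of degree at most some integer $s$.

For $w,h\in P'$ and $I\subseteq[d-1]$, let $h+w_I$ be obtained from $h$ by adding $w_i$ in each coordinate $i\in I$. Apply \eqref{eq:sigma} in each coordinate in turn, writing $w_i=h_i+(h_i+w_i)$. For uniform $(w,h)$, each application is to a uniformly distributed pair. Hence
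\begin{equation}\label{eq:cube}
\sigma(w)\geq\prod_{I\subseteq[d-1]}\sigma(h+w_I)\qquad\text{for a.e.\ }(w,h).
\end{equation}

Fix $w\in U'$. The polynomial $h\mapsto\prod_I1_{U'}(h+w_I)$ has degree at most $s2^{d-1}$. It equals $1$ at $h=0$, because a transverse set is closed under setting a coordinate to zero. By Fact~\ref{fact:dist}, it equals $1$ with probability at least $c=2^{-s2^{d-1}}$.

Choose a real $\tau>0$ with $\mu(\{0<\sigma<\tau\})\leq c/2^d$. Each point $h+w_I$ is uniform. So with probability at least $c/2$ over $h$, all the numbers $\sigma(h+w_I)$ are at least $\tau$. By \eqref{eq:cube}, $\sigma(w)\geq\tau^{2^{d-1}}$ for a.e.\ $w\in U'$.

The same argument applies in every direction. So there is a single integer $t$ such that, in each direction, a.e.\ fiber of $D$ is null or agrees a.e.\ with a subspace of codimension at most $t$.

\medskip\noindent\emph{The set is a polynomial.}
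Regard each $V_j$ as a subspace of $P$. The indicator of a subspace of codimension at most $t$ has degree at most $t$. Thus, for every $j$,
\begin{equation}\label{eq:dir}
\Delta_{x_0}\cdots\Delta_{x_t}1_D(p)=0\qquad\text{for a.e.\ }(p,x_0,\dots,x_t)\in P\times V_j^{t+1}.
\end{equation}
For $h\in P$ we have $\Delta_hu(p)=\sum_j\Delta_{h_j}u(p+h_1+\dots+h_{j-1})$. Use this to expand a derivative of $1_D$ along $dt+1$ independent uniform elements of $P$, evaluated at a uniform point $p$.

Every resulting term has at least $t+1$ derivatives along the same $V_j$. Expanding its other derivatives writes it as a finite sum of expressions $\Delta_{x_0}\cdots\Delta_{x_t}1_D(p+v)$, where $v$ depends only on the directions. Each tuple $(p+v,x_0,\dots,x_t)$ is uniform in $P\times V_j^{t+1}$. So the whole derivative vanishes a.e., by \eqref{eq:dir}.

By Fact~\ref{fact:test}, $1_D$ agrees a.e.\ with an internal polynomial $u$ of degree at most $dt$. For each $j$, the polynomial
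\[
u(p)\,u(p^{j\to x})\,\big(1+u(p^{j\to p_j+x})\big)
\]
has finite degree and vanishes for a.e.\ $(p,x)$. By Fact~\ref{fact:dist}, it vanishes identically. So $\{u=1\}$ is transverse.
\end{proof}

\section{From Lines to Their Span}

For a multilinear map $\pi:P\to G$, define the \emph{line} through $p$ in direction $j$ to be the subspace
\[
L_j(p)=\{\pi(p^{j\to x}):x\in V_j\}.
\]
For $U\subseteq P$, put $H_U=\Span\pi(U)$, with $H_\emptyset=\{0\}$. This section proves the following lemma.

\begin{lemma}[Lines to Span]\label{lem:span}
Let $\pi:P\to G$ be an internal multilinear map, let $S\subseteq G$ be internal and nonempty, and let $U\subseteq P$ be an internal transverse set of finite degree. Suppose that for a.e.\ $(T,p)\in S\times P$ with $p\in U$, the point $T$ is $L_j(p)$-thick in $S$ for every $j$. Then $S$ is thick along $H_U$.
\end{lemma}

We first prove two finite lemmas. Write $G^*$ for the space of linear functionals on $G$, and $\chi_X=(-1)^X$ for $X\in G^*$. Norms and inner products of real functions on $G$ use the uniform probability measure. The operator $\Av_A$ averages a function over the cosets of a subspace $A$. It keeps exactly the Fourier coefficients in $A^\perp$.

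\subsection{Recovering a Character from Slices}

For $X\in G^*$, let
\[
Z(X)=\{p\in P:X\text{ vanishes on }L_d(p)\},\qquad b(X)=|Z(X)|/|P| .
\]
The set $Z(X)$ is transverse, and $b(X)$ is the eigenvalue of the random walk at $\chi_X$. For $x\in V_j$, define the \emph{slice} $U_{j,x}=\{p\in U:p_j=x\}$. For $h\in P$, let
\[
A_h=\sum_{j=1}^dH_{U_{j,h_j}}\ \leq\ H_U .
\]

\begin{lemma}[Decoding]\label{lem:decode}
For all $d,s$ and $\beta>0$ there is $k$ with the following property. Let $U\subseteq P$ be transverse of degree at most $s$, and let $\cB=\{X\in G^*:b(X)\geq\beta\}$. To each sample $h^1,\dots,h^k\in P$ one can assign a set $\cL\subseteq\cB$ such that:
\begin{enumerate}
\item each $X\in\cB$ belongs to $\cL$ with probability at least $1/2$ over a uniform sample;
\item two members of $\cL$ that agree on $A_{h^1}+\dots+A_{h^k}$ agree on $H_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
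Abbreviate $X(\pi(p))$ to $X(p)$. For $J\subseteq[d]$, let $(h_J,p)$ be the point that agrees with $h$ on $J$ and with $p$ elsewhere. For $p\in U$, put
\[
Q_p=\{h\in P:(h_J,p)\in U\text{ for every }J\subseteq[d]\}.
\]
This set is transverse, has degree at most $s2^d$, and contains $p$. By Fact~\ref{fact:dist}, its density is at least $c=2^{-s2^d}$. If $h\in Q_p$, then $h^{j\to p_j}\in Q_p$, and hence $h^{j\to h_j+p_j}\in Q_p$. Applying this in every coordinate shows that $Q_p+p=Q_p$.

Define
\[
\psi_X(p,h)=1_{Q_p}(h)\,(-1)^{\sum_{J\neq\emptyset}X(h_J,p)} .
\]
If $h\in Q_p$ and $j\in J$, then $(h_J,p)\in U_{j,h_j}$. So $\psi_X(p,h)$ depends on $X$ only through its restriction to $A_h$.

By multilinearity, the exponent equals $X(p+h)+X(p)$. Thus, for $X\in\cB$,
\begin{equation}\label{eq:signal}
(-1)^{X(p)}\E_h\psi_X(p,h)=\E_h1_{Q_p}(h)(-1)^{X(h)}\geq\Prob_h[h\in Q_p\cap Z(X)]\geq c\beta .
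\end{equation}
The equality uses $Q_p+p=Q_p$. For the first inequality, sum over $h_d$ first. Each fiber of $Q_p$ is empty or a subspace, so the character sum over it is nonnegative, and it equals the size of the fiber when $h\in Z(X)$. The last inequality is Lemma~\ref{lem:corr}.

Say that $X$ \emph{fails} at $p\in U$ if $(-1)^{X(p)}\sum_{i\leq k}\psi_X(p,h^i)\leq0$. By \eqref{eq:signal} and Chebyshev's inequality, this has probability at most $1/(kc^2\beta^2)$. Let $\cL$ consist of the $X\in\cB$ that fail at fewer than $2^{-s-d-1}|P|$ points. For $k\geq2^{s+d+2}/(c\beta)^2$, Markov's inequality gives the first assertion.

Suppose that $X,Y\in\cL$ agree on $A_{h^1}+\dots+A_{h^k}$. Then $\psi_X(p,h^i)=\psi_Y(p,h^i)$ for all $p\in U$ and all $i$. So $X(p)=Y(p)$ at every $p\in U$ where neither fails. The polynomial $1_U(p)(X(p)+Y(p))$ has degree at most $s+d$ and is nonzero on less than a $2^{-s-d}$ fraction of $P$. By Fact~\ref{fact:dist} it is zero, so $X$ and $Y$ agree on $H_U$.
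\end{proof}

\subsection{Lifting Density to a Larger Subspace}

\begin{lemma}\label{lem:lift}
Let $A\leq H\leq G$, and let $\cL\subseteq G^*$ be such that any two of its members that agree on $A$ agree on $H$. Let $f:G\to\{0,1\}$ be such that every nonzero value of $\Av_Af$ is at least $\delta$. Then
\[
\|\Av_Hf\|_2^2\geq\delta\sum_{X\in\cL}\hat f(X)^2 .
\]
\end{lemma}

\begin{proof}
Let $g=\sum_{X\in\cL}\hat f(X)\chi_X$. For $X,Y\in\cL$, the sum $X+Y$ lies in $A^\perp$ exactly when it lies in $H^\perp$. Therefore $\Av_A(g^2)=\Av_H(g^2)$. Also $\sqrt{\Av_Af}\leq\delta^{-1/2}\Av_Af$. Applying Cauchy--Schwarz on each coset of $A$ gives
\[
\|g\|_2^2=\langle f,g\rangle
\leq\Big\langle\sqrt{\Av_Af},\sqrt{\Av_A(g^2)}\Big\rangle
\leq\delta^{-1/2}\Big\langle\Av_Af,\sqrt{\Av_H(g^2)}\Big\rangle .
\]
The function $\sqrt{\Av_H(g^2)}$ is constant on cosets of $H$ and has norm $\|g\|_2$. So we may replace $\Av_Af$ by $\Av_Hf$ in the last inner product. The right side is then at most $\delta^{-1/2}\|\Av_Hf\|_2\|g\|_2$.
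\end{proof}

\subsection{The Induction on the Degree}

\begin{proof}[Proof of Lemma~\ref{lem:span}]
Write $H=H_U$. If $U$ is empty, then $H=\{0\}$ and there is nothing to prove. Otherwise $U$ has positive measure, by Fact~\ref{fact:dist}. We induct on $d$. For $d=1$, every line equals $\pi(V_1)$, which contains $H$, and the claim is Corollary~\ref{cor:thick}(b).

Let $d\geq2$, and suppose that the conclusion fails. Then there is an internal $S_0\subseteq S$ of positive measure on which $\rho_H$ is infinitesimal. By Corollary~\ref{cor:thick}(a), $S_0$ satisfies the hypothesis of the lemma. Moreover $\rho_H^{S_0}\leq\rho_H^S$. Replacing $S$ by $S_0$, we may assume that
\begin{equation}\label{eq:contra}
\E_{T\in S}\rho_H(T)\ \text{ is infinitesimal.}
\end{equation}

\medskip\noindent\emph{Almost every slice is thick.}
Fix $j$. Fixing the $j$th argument of $\pi$ to $x$ gives a multilinear map in $d-1$ arguments, and $U_{j,x}$ is a transverse set of finite degree in those arguments. By Fubini, the hypothesis of the lemma holds for this map and set for a.e.\ $x\in V_j$. By induction, $S$ is thick along $H_{U_{j,x}}$ for a.e.\ $x$. Corollary~\ref{cor:thick}(d) now shows that, for every finite $k$,
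\begin{equation}\label{eq:cross}
S\text{ is thick along }A_{h^1}+\dots+A_{h^k}\quad\text{for a.e.\ }(h^1,\dots,h^k)\in P^k .
\end{equation}

\medskip\noindent\emph{Many characters can be decoded.}
Let $f=1_S$, and let $\nu(X)=\hat f(X)^2/\E f$. By Parseval's identity, $\nu$ is a probability distribution on $G^*$. Every subspace $L$ satisfies
\begin{equation}\label{eq:nu}
\nu(L^\perp)=\frac{\|\Av_Lf\|_2^2}{\E f}=\E_{T\in S}\rho_L(T).
\end{equation}
Hence
\[
\E_{X\sim\nu}b(X)=\E_{p\in P}\nu\big(L_d(p)^\perp\big)=\E_{p\in P}\ \E_{T\in S}\rho_{L_d(p)}(T).
\]
This is noticeable, by the hypothesis and because $\mu(U)>0$. Choose a real $\beta>0$ such that it is at least $2\beta$. Then $\cB=\{X:b(X)\geq\beta\}$ has $\nu(\cB)\geq\beta$.

Apply Lemma~\ref{lem:decode}. The mean of $\nu(\cL)$ over the sample is at least $\beta/2$. So the samples with $\nu(\cL)\geq\beta/4$ form a set of positive measure. Fix one of them that also satisfies \eqref{eq:cross}, and put $A=A_{h^1}+\dots+A_{h^k}\leq H$.

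\medskip\noindent\emph{The span is thick.}
Since $S$ is thick along $A$, there is a real $\delta>0$ for which $S'=\{T\in S:\rho_A(T)\geq\delta\}$ satisfies $|S\setminus S'|\leq\beta|S|/16$. Let $f'=1_{S'}$. On each coset of $A$, the set $S'$ is either empty or equal to $S$. So every nonzero value of $\Av_Af'$ is at least $\delta$.

By the triangle inequality and Parseval's identity,
\[
\Big(\sum_{X\in\cL}\widehat{f'}(X)^2\Big)^{1/2}
\geq\sqrt{\nu(\cL)\E f}-\|f-f'\|_2
\geq\tfrac14\sqrt{\beta\E f}.
\]
Lemma~\ref{lem:lift} gives $\|\Av_Hf\|_2^2\geq\|\Av_Hf'\|_2^2\geq(\delta\beta/16)\E f$. By \eqref{eq:nu}, this says that $\E_{T\in S}\rho_H(T)\geq\delta\beta/16$, contradicting \eqref{eq:contra}.
\end{proof}

\section{Decomposing a Set into Dense Pieces}

We now prove Theorem~\ref{thm:decomp}. Suppose that it fails for some $d$ and $\gamma\in(0,1)$. For each $n$, choose a counterexample with $\delta=1/n$. Their ultraproduct is an internal multilinear map $\pi:P\to G$ together with a nonempty internal set $S\subseteq G$.

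We will construct an internal family $(S_i,R_i)$ satisfying the conclusion of the theorem for some real $\delta>0$. By \L o\'s's theorem, such a family then exists in the $n$th counterexample for some $n>1/\delta$, which is a contradiction.

\subsection{A Label That Is Constant Along Edges}

Call $(T,q)\in S\times P$ an \emph{edge} if $T+\pi(q)\in S$. For $T\in S$, define
\[
D_k(T)=\{p\in P:\rho_{L_j(p)}(T)\geq1/k\text{ for every }j\},\qquad D(T)=\bigcup_{k\geq1}D_k(T).
\]
Thus $p\in D(T)$ exactly when $T$ is thick for all $d$ lines through $p$. The set $\{(T,p):p\in D(T)\}$ is a countable union of internal sets, so it is measurable.

\begin{lemma}\label{lem:D}
The following hold.
\begin{enumerate}
\item For a.e.\ $T\in S$, the set $D(T)$ is almost transverse.
\item Outside a null subset of $S\times P$, every edge $(T,q)$ has $q\in D(T)$, and $D(T+\pi(q))$ agrees a.e.\ with $D(T)$.
\end{enumerate}
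\end{lemma}

\begin{proof}
Fix $j$, and put $p'=p^{j\to x}$ and $p''=p^{j\to p_j+x}$. By multilinearity, $L_i(p'')\leq L_i(p)+L_i(p')$ for every $i$. By parts (d) and (b) of Corollary~\ref{cor:thick}, for a.e.\ $(T,p,x)$ the conditions $p,p'\in D(T)$ imply $p''\in D(T)$. The first assertion follows by Fubini.

The line $L_j(q)$ does not depend on $q_j$. Given the other coordinates, $\pi(q)$ is uniform in it. Therefore
\[
\Prob_{T,q}\big[T+\pi(q)\in S,\ \rho_{L_j(q)}(T)<\eps\big]
=\E_{T,q}\big[\rho_{L_j(q)}(T)\,1_{\{\rho_{L_j(q)}(T)<\eps\}}\big]\leq\eps .
\]
Letting $\eps\to0$ shows that $q\in D(T)$ for a.e.\ edge.

Finally, Corollary~\ref{cor:thick}(c) shows that, for a.e.\ $(T,q,p)$ with $(T,q)$ an edge, $p\in D(T)$ implies $p\in D(T+\pi(q))$. The map $(T,q)\mapsto(T+\pi(q),q)$ is a measure preserving involution of the edges, so the converse also holds a.e. Fubini finishes the proof.
\end{proof}

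By Lemmas~\ref{lem:D} and~\ref{lem:round}, for a.e.\ $T$ the set $D(T)$ agrees a.e.\ with an internal transverse set $U(T)$ of finite degree. We make this label internal on most of $S$.

By Fact~\ref{fact:dist}, distinct sets of degree at most $s$ are at normalized Hamming distance at least $2^{-s}$. So $D(T)$ agrees a.e.\ with a transverse set of degree at most $s$ exactly when the distance from $D_k(T)$ to the family of such sets tends to $0$ as $k\to\infty$. This is a measurable condition on $T$. We may therefore choose integers $s,k$ and an internal set $S^*\subseteq S$ of measure greater than $1-\gamma/4$ such that, for every $T\in S^*$,
\[
U(T)\text{ exists and has degree at most }s,\qquad \mu\big(D(T)\setminus D_k(T)\big)<2^{-s-1}.
\]
On $S^*$, the label $U(T)$ is the unique transverse set of degree at most $s$ nearest to $D_k(T)$. Hence $T\mapsto U(T)$ is an internal map on $S^*$. Call its nonempty level sets
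\[
S_U=\{T\in S^*:U(T)=U\}
\]
the \emph{classes}.

Two sets of degree at most $s$ that agree a.e.\ are equal. So Lemma~\ref{lem:D} gives
\begin{equation}\label{eq:label}
U(T+\pi(q))=U(T)\ \text{ and }\ q\in U(T)
\end{equation}
for a.e.\ edge $(T,q)$ with both endpoints in $S^*$.

\subsection{Almost Every Class Is Dense in Its Span}

For $T\in S^*$, write $\rho^*_H(T)=\rho_H^{S_{U(T)}}(T)$ for the density of the class of $T$ in $T+H$.

\begin{lemma}\label{lem:class}
For a.e.\ $T\in S^*$, the number $\rho^*_{H_{U(T)}}(T)$ is noticeable.
\end{lemma}

\begin{proof}
We first show that the classes are thick along their lines. For every $j$,
\[
\E_{T\in S^*,\ p\in P}\big[\rho^{S^*}_{L_j(p)}(T)-\rho^*_{L_j(p)}(T)\big]
=\Prob_{T\in S^*,\ p\in P}\big[T+\pi(p)\in S^*\setminus S_{U(T)}\big],
\]
which is infinitesimal by \eqref{eq:label}. The difference on the left is nonnegative, so it is infinitesimal a.e. For a.e.\ $(T,p)$ with $p\in U(T)$ we have $p\in D(T)$, and then $\rho^{S^*}_{L_j(p)}(T)$ is noticeable by Corollary~\ref{cor:thick}(a). Consequently,
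\begin{equation}\label{eq:ownlines}
\rho^*_{L_j(p)}(T)\text{ is noticeable for all $j$, for a.e.\ $(T,p)\in S^*\times P$ with }p\in U(T).
\end{equation}

Suppose that the lemma fails. Then there is an internal $B\subseteq S^*$, of measure $a>0$ in $S^*$, on which $\rho^*_{H_{U(T)}}(T)$ is infinitesimal. By \eqref{eq:ownlines}, for each $n\geq1$ there is a real $\eps_n>0$ such that the internal set
\[
B_n=\{(T,p)\in S^*\times P:\ p\in U(T),\ \rho^*_{L_j(p)}(T)<\eps_n\text{ for some }j\}
\]
has density at most $a4^{-n}/3$ in $S^*\times P$.

Choose a class $S_U$ with probability proportional to its size. With probability at least $a/3$, the set $B$ has density at least $a/2$ in $S_U$. By Markov's inequality, $B_n$ has density greater than $2^{-n}$ in $S_U\times P$ with probability at most $a2^{-n}/3$. So for each finite $N$, some class satisfies
\[
|B\cap S_U|\geq\tfrac a2|S_U|,\qquad |B_n\cap(S_U\times P)|\leq2^{-n}|S_U||P|\quad\text{for }1\leq n\leq N .
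\]
These conditions are internal. By saturation, one class satisfies them for every $N$.

For this class, the bounds on the sets $B_n$ give the hypothesis of Lemma~\ref{lem:span} for $S_U$ and $U$. So $S_U$ is thick along $H_U$. But $B\cap S_U$ has positive measure in $S_U$, and none of its points is $H_U$-thick in $S_U$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
By Lemma~\ref{lem:class}, there is a real $\delta>0$ such that
\[
S^{**}=\{T\in S^*:\rho^*_{H_{U(T)}}(T)\geq\delta\}
\]
has measure greater than $1-\gamma/2$ in $S$. As the pieces, take the sets $S_U\cap R$, where $S_U$ is a class and $R$ is a coset of $H_U$ with $|S_U\cap R|\geq\delta|R|$. They form an internal partition of $S^{**}$, and each has density at least $\delta$ in its coset.

Translation by $\pi(q)$ is injective for each $q$. So the edges with an endpoint in $S\setminus S^{**}$ have measure at most $2\mu(S\setminus S^{**})<\gamma$ in $S\times P$. By \eqref{eq:label}, a.e.\ other edge $(T,q)$ has both endpoints in one class $S_U$ and satisfies $\pi(q)\in H_U$. Its endpoints therefore lie in the same piece. This is the required internal family, and the proof is complete.
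\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AKKLR} N.~Alon, T.~Kaufman, M.~Krivelevich, S.~Litsyn and D.~Ron. Testing Reed--Muller codes. \emph{IEEE Trans. Inform. Theory} 51 (2005).

\bibitem{BM} M.~Bafna and D.~Minzer. Solving unique games over globally hypercontractive graphs. arXiv:2304.07284.

\bibitem{BGH} B.~Barak, P.~Gopalan, J.~H{\aa}stad, R.~Meka, P.~Raghavendra and D.~Steurer. Making the long code shorter. \emph{SIAM J. Comput.} 44 (2015).

\bibitem{BKS} B.~Barak, P.~K.~Kothari and D.~Steurer. Small-set expansion in shortcode graph and the 2-to-2 conjecture. arXiv:1804.08662.

\bibitem{BKSSZ} A.~Bhattacharyya, S.~Kopparty, G.~Schoenebeck, M.~Sudan and D.~Zuckerman. Optimal testing of Reed--Muller codes. \emph{FOCS} 2010. arXiv:0910.0641.

\bibitem{BL} P.-Y.~Bienvenu and T.~H.~L\^e. A bilinear Bogolyubov theorem. \emph{European J. Combin.} 77 (2019).

\bibitem{BV} A.~Bogdanov and E.~Viola. Pseudorandom bits for polynomials. \emph{SIAM J. Comput.} 39 (2010).

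\bibitem{BF} E.~Byrne and L.~Fran\c{c}ois. The multilinear forms Cayley graph and the eigenvalue method for tensor codes. arXiv:2607.03479.

\bibitem{CY} Q.~Chen and K.~Ye. Partition rank and analytic rank over finite field. arXiv:2611.30721.

\bibitem{DKKMS} I.~Dinur, S.~Khot, G.~Kindler, D.~Minzer and M.~Safra. Towards a proof of the 2-to-1 games conjecture? \emph{STOC} 2018.

\bibitem{ES} G.~Elek and B.~Szegedy. A measure-theoretic approach to the theory of dense hypergraphs. \emph{Adv. Math.} 231 (2012).

\bibitem{EKL} D.~Ellis, G.~Kindler and N.~Lifshitz. An analogue of Bonami's lemma for functions on spaces of linear maps, and 2-2 games. arXiv:2209.04243.

\bibitem{EvKL} S.~Evra, G.~Kindler and N.~Lifshitz. Polynomial Bogolyubov for special linear groups via tensor rank. arXiv:2404.00641.

\bibitem{FMW} Y.~Fei, D.~Minzer and S.~Wang. On the hardness of 4-to-1 games with perfect completeness. arXiv:2610.12378.

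\bibitem{Janzer} O.~Janzer. Polynomial bound for the partition rank vs the analytic rank of tensors. \emph{Discrete Analysis} (2020).

\bibitem{Keisler} H.~J.~Keisler. An infinitesimal approach to stochastic analysis. \emph{Mem. Amer. Math. Soc.} 48 (1984).

\bibitem{Khot} S.~Khot. On the power of unique 2-prover 1-round games. \emph{STOC} 2002.

\bibitem{KMS17} S.~Khot, D.~Minzer and M.~Safra. On independent sets, 2-to-2 games, and Grassmann graphs. \emph{STOC} 2017.

\bibitem{KMS} S.~Khot, D.~Minzer and M.~Safra. Pseudorandom sets in Grassmann graph have near-perfect expansion. \emph{Ann. of Math.} 198 (2023).

\bibitem{Loeb} P.~A.~Loeb. Conversion from nonstandard to standard measure spaces and applications in probability theory. \emph{Trans. Amer. Math. Soc.} 211 (1975).

\bibitem{Lovett} S.~Lovett. The analytic rank of tensors and its applications. \emph{Discrete Analysis} (2019).

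\bibitem{Milicevic} L.~Mili\'cevi\'c. Polynomial bound for partition rank in terms of analytic rank. \emph{Geom. Funct. Anal.} 29 (2019).

\bibitem{MZ} G.~Moshkovitz and D.~G.~Zhu. Quasi-linear relation between partition and analytic rank. arXiv:2211.05780.

\bibitem{OAI} OpenAI. The Unique Games Theorem. Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{Xie} Y.~Xie. What the machine invented: mining new mathematical instruments from OpenAI's October 2026 release of AI-generated mathematics. arXiv:2610.17090.

\end{thebibliography}

\end{document}
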